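\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathrm{e}}
\newcommand\Cscr{\mathscr{C}}
\newcommand\CH{\mathrm{CH}}
\newcommand\Hess{\mathrm{Hess}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\mean}{mean}

\begin{document}
\title{The complete hyperbolic domains in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

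\begin{abstract}
We determine all domains in $\R^3$ whose minimal metric, the Kobayashi-type metric defined by conformal harmonic discs, is complete. They are the minimally convex domains other than $\R^3$, half-spaces and slabs, and they coincide with the taut domains. Neither boundedness nor boundary regularity is assumed. As a consequence, the theorems of Montel and Picard hold for conformal minimal surfaces which omit a nonflat properly immersed minimal surface. We also prove, in every dimension $n\ge3$, that a minimally convex domain in $\R^n$ is hyperbolic unless it is the product of a plane and a convex domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\D$ be the unit disc in $\C$, with coordinate $\zeta=\xi_1+i\xi_2$. For a domain $\Omega\subset\R^n$, $n\ge 3$, let $\CH(\D,\Omega)$ be the set of conformal harmonic maps $\D\to\Omega$, with branch points allowed. The {\em minimal pseudometric} of Forstneri\v c and Kalaj \cite{FK} is
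\[
 g_\Omega(x,v)=\inf\{1/t>0:\ \exists f\in\CH(\D,\Omega),\ f(0)=x,\ f_{\xi_1}(0)=tv\},
\]
and $\rho_\Omega$ denotes the associated path pseudodistance. The domain is {\em hyperbolic} if $\rho_\Omega$ is a distance, and {\em complete hyperbolic} if this distance is complete. It is {\em taut} if each sequence in $\CH(\D,\Omega)$ has a subsequence which converges in $\CH(\D,\Omega)$ or diverges compactly.

A function is {\em minimal plurisubharmonic} (MPSH) if it is subharmonic on all affine $2$-planes or, equivalently, on all minimal surfaces. An open set is {\em minimally convex} if it has a continuous MPSH exhaustion function; see \cite[Chapter 8]{AFL} and \cite{HL}. For a domain in $\R^3$ with $\Cscr^2$ boundary, this means that the boundary has nonnegative mean curvature.

Drinovec Drnov\v sek and Forstneri\v c \cite{DF} proved completeness for convex domains without affine planes, for bounded strongly minimally convex domains, and for certain unbounded ones. They asked whether it holds for all smoothly bounded minimally convex domains, and whether a minimal surface in $\R^3$ lies at infinite distance \cite[Section 12, C]{DF}. The case of the complement of a catenoid was raised in \cite[Section 6]{FK}. Later, Fiacchi \cite{Fi} established Gromov hyperbolicity of bounded strongly minimally convex domains, and Poirot \cite{Po} showed that totally geodesic hypersurfaces in hyperbolic Riemannian manifolds lie at infinite distance.

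Our main result, Theorem \ref{th:main}, settles the completeness problem in dimension three. {\em A domain in $\R^3$ is complete hyperbolic if and only if it is taut, if and only if it is minimally convex and is not $\R^3$, a half-space or a slab.} The Kobayashi metric admits no such description. There are incomplete taut domains (Rosay \cite{Ro}) and incomplete smoothly bounded pseudoconvex domains (Edigarian \cite{Ed}).

In Section \ref{sec:distance} we show that $\Omega$ is minimally convex exactly when $-\sqrt{\dist(\cdot,b\Omega)}$ is MPSH. The underlying differential inequality was found by Colding and Minicozzi \cite{CM} for the distance between two minimal hypersurfaces. We give a proof for rough boundaries and for surfaces of any codimension.

In Section \ref{sec:split} we prove that a minimally convex domain in $\R^n$ is hyperbolic if and only if it contains no affine plane (Theorem \ref{th:split}). Earlier results concern the absence of parabolic minimal surfaces. They are due to Bessa, Jorge and Pessoa \cite{BJP} and Forstneri\v c \cite{Fo} under curvature bounds, and for the complement of a proper minimal surface in $\R^3$ they follow from \cite{CM}.

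Sections \ref{sec:cells}--\ref{sec:schottky} concern the radius $r(x)$ of the largest nearly flat minimal graph in $\Omega\subset\R^3$ centred at $x$. The central fact is that $\log r$ is superharmonic on conformal harmonic discs, up to a bounded error. To prove it we glue the graphs along a disc into an unbranched, almost flat surface, and we use the distance to the edge of that surface much as Ahlfors \cite{Ah} did for Landau's constant. The outcome is a universal estimate of Schottky--Landau type, Theorem \ref{th:schottky}.

The main theorem is proved in Section \ref{sec:complete}, and an analogue of the big Picard theorem in Section \ref{sec:picard}. Completeness in dimensions $n\ge4$ remains open; see Section \ref{sec:problems}.

We write $\D(\zeta,t)$ and $\D_t=\D(0,t)$ for discs, $\B(x,s)$ for balls, and $|f'|=|f_{\xi_1}|$. We set $E=\R^n\setminus\Omega$ and $\delta=\dist(\cdot,E)$. The letters $c$ and $C$ denote positive absolute constants which may change from line to line.

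\section{The distance to the boundary of a minimally convex domain}\label{sec:distance}

\begin{definition}
A relatively closed subset $S$ of an open set $O\subset\R^n$ is {\em concave} if the following holds. Whenever $\psi$ is of class $\Cscr^2$ near $p\in S$, $d\psi_p\neq0$, and $\psi|_S$ has a local maximum at $p$, we have $\tr_\Lambda\Hess_\psi(p)\le0$ for every $2$-plane $\Lambda\subset\ker d\psi_p$.
\end{definition}

Concavity is local. It passes to finite unions and to subsets which are relatively open and closed. A proper branched minimal surface $f$ in $O\subset\R^3$ is concave. Indeed, at a local maximum its (limit) tangent plane is $\ker d\psi_p$, and a positive trace would make $\psi\circ f$ subharmonic and nonconstant nearby.

\begin{lemma}\label{lem:visc}
Let $S$ be concave in $O$, let $M$ be an immersed minimal surface, and let $y\in M$ satisfy $0<\dist(y,S)<\dist(y,bO)$. If a $\Cscr^2$ function $w$ on $M$ touches $\dist(\cdot,S)$ from below at $y$, then
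\begin{equation}\label{eq:visc}
 2w\Delta w\le|\nabla w|^4\le|\nabla w|^2\quad\text{at }y.
\end{equation}
Hence $\min\{s,\dist(\cdot,S)\}^{1/2}$ is superharmonic along conformal harmonic maps into $\{x\in O\setminus S:\dist(x,bO)>s\}$.
\end{lemma}

\begin{proof}
Let $p\in S$ be nearest to $y$, and put $\nu=(y-p)/w(y)$. Then $\nabla w(y)$ is the projection of $\nu$ to $T_yM$. Put $b=(1-|\nabla w(y)|^2)^{1/2}$. Choose an orthonormal basis $e_1,e_2'$ of $T_yM$ with $e_1\perp\nu$, and a unit vector $e_2\perp\nu,e_1$ with $e_2\cdot e_2'=b$. Let $F$ be a conformal parameterization of $M$ with $F(0)=y$ and partial derivatives $e_1,e_2'$ at $0$. For $a>0$ put
\[
 Z(q)=F\bigl(a(q-p)\cdot e_1,\,a(q-p)\cdot e_2\bigr),\qquad
 \psi(q)=w(Z(q))^2-|q-Z(q)|^2 .
\]
Then $\psi\le0$ on $S$ near $p$, $\psi(p)=0$, and $\nabla\psi(p)=2(y-p)$. Since $F$ is harmonic, concavity applied to the span of $e_1,e_2$ gives
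\[
 a^2\Delta(w^2)\le4\bigl(1+a^2-a(1+b)\bigr).
\]
For $a=2/(1+b)$ this says $\Delta(w^2)\le4-(1+b)^2$, that is, $2w\Delta w\le(1-b)^2\le(1-b^2)^2$. This proves \eqref{eq:visc}, which implies $\Delta\sqrt w\le0$. The last assertion follows, branch points being removable.
\end{proof}

\begin{proposition}\label{prop:mc}
For an open set $\Omega\subsetneq\R^n$, $n\ge3$, the following are equivalent.
\begin{enumerate}[\rm (a)]
\item $\Omega$ is minimally convex.
\item $E$ is concave.
\item $-\sqrt\delta$ is MPSH on $\Omega$.
\end{enumerate}
Every taut domain has these properties, and a bounded domain with these properties is taut.
\end{proposition}

\begin{proof}
Lemma \ref{lem:visc} gives (b)$\Rightarrow$(c). If (c) holds then $|x|^2-\log\delta$ is an MPSH exhaustion, so (a) holds.

Suppose that concavity fails for $\psi$ at $p\in E$. By \cite[Lemma 3.13]{HL} there is a small closed minimal disc centred at $p$ on which $\psi>\psi(p)$ away from $p$. Its translates by $t\nabla\psi(p)$, for small $t>0$, lie in $\Omega$. As $t\to0$ their boundaries stay in a compact subset of $\Omega$ while their centres tend to $p$. This contradicts both (a) and tautness.

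Finally, (c) and the minimum principle show that a limit of discs in $\Omega$ lies entirely in $\Omega$ or entirely in $b\Omega$. For bounded $\Omega$ this is tautness.
\end{proof}

\section{Hyperbolicity of minimally convex domains}\label{sec:split}

A connected conformal surface is {\em parabolic} if its negative subharmonic functions are constant.

\begin{theorem}\label{th:split}
Let $\Omega\subset\R^n$, $n\ge3$, be a minimally convex domain, and let $V$ be the largest linear subspace with $\Omega+V=\Omega$.
\begin{enumerate}[\rm (a)]
\item Every conformal harmonic map from a parabolic surface to $\Omega$ has its image in a translate of $V$.
\item $\Omega$ is hyperbolic if and only if $\dim V\le1$, and this holds if and only if $\Omega$ contains no affine $2$-plane.
\item If $V\neq0$ then $\Omega$ is convex.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\Omega\ne\R^n$.

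(a) Let $f:M\to\Omega$ be such a map, fix $z_0\in M$, and put
\[
 X=\{y\in\Omega:\ y+f(M)-f(z_0)\subset\Omega\}.
\]
For $y\in X$, Proposition \ref{prop:mc} shows that $\delta$ is constant on the translated surface. Hence $\B(y,\delta(y))\subset X$. So $X$ is nonempty, open and closed in $\Omega$, and $X=\Omega$. As $z_0$ is arbitrary, the connected set $f(M)-f(M)$ lies in the closed group of translations preserving $\Omega$. The identity component of this group is $V$.

(b) The second equivalence follows from (a), and a domain containing a plane is not hyperbolic. For the converse we use a variant of the core of a complex domain \cite{HST}. Let $P_x$ be the cone of negative continuous MPSH functions on $\Omega$ which are smooth near $x$. Let $Z_x$ be the set of $2$-planes $\Lambda$ with $\tr_\Lambda\Hess_u(x)=0$ for all $u\in P_x$.

Suppose that $v$ is negative, continuous and MPSH on $\{\delta>\delta(x)/4\}$, and smooth near $x$. For small $t>0$, the function
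\[
 \max\bigl\{tv,\ \sqrt{\delta(x)/2}-\sqrt\delta\,\bigr\}-\sqrt{\delta(x)}
\]
extends by its second entry to an element of $P_x$, and it equals $tv$ plus a constant near $x$. Thus $\tr_\Lambda\Hess_v(x)=0$ for $\Lambda\in Z_x$. Apply this to $v=u(\cdot+x'-x)$, where $u\in P_{x'}$ and $|x'-x|<\delta(x)/4$. We get $Z_x\subset Z_{x'}$. By symmetry and connectedness, $Z_x=Z$ does not depend on $x$.

If $Z$ is empty, then for each $x$ a finite sum of elements of $P_x$ is strongly MPSH near $x$. The existence of such functions implies hyperbolicity by \cite[Theorems 7.9(a) and 4.2]{DF}.

If $\Lambda\in Z$, take for $v$ a mollification of $-\delta^{1/4}$. On planes parallel to $\Lambda$, superharmonicity of $\sqrt\delta$ gives $\Delta(-\delta^{1/4})\ge\frac1{16}\delta^{-7/4}|\nabla_\Lambda\delta|^2$ in the sense of distributions. Hence $\nabla_\Lambda\delta=0$ almost everywhere near each $x\in\Omega$. It follows that $\Lambda\subset V$.

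(c) Let $0\ne v\in V$. On planes parallel to $v$, the function $\sqrt\delta$ is superharmonic and constant in the direction $v$. So it is concave on every segment in $\Omega$. The set of pairs of points joined by a segment in $\Omega$ is therefore both open and closed in $\Omega\times\Omega$.
\end{proof}

\section{Minimal graphs in minimally convex domains}\label{sec:cells}

In Sections \ref{sec:cells}--\ref{sec:schottky}, {\em $\Omega$ is a minimally convex domain in $\R^3$ which contains no affine plane.} Fix a small absolute constant $\kappa>0$.

\begin{definition}
A {\em cell of radius $r$ at $x$} is a minimal graph $M\subset\Omega$ through $x$, of slope at most $\kappa$, over the open disc with centre $x$ and radius $r$ in some plane through $x$. The supremum of these radii is denoted by $r(x)$.
\end{definition}

Clearly $r(x)\ge\delta(x)$. A limit of cells whose centres converge in $\Omega$ lies in $\Omega$, by the minimum principle for $\sqrt\delta$. If its radius were infinite, it would be a plane. Thus $r(x)$ is finite, attained and upper semicontinuous. Translating slightly smaller cells shows that it is continuous.

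Let $M$ be a cell of radius $r$, and let $M^t$ be its part over the closed concentric disc of radius $tr$. The cell has conformal coordinates with bi-Lipschitz constant close to $1$ (see \cite[\S5]{Os}). Its signed distance function $d_M$ is smooth, with scale invariant bounds, within distance $4c_1r$ of $M^{3/4}$, where $c_1>0$ is a small absolute constant. Let $E^+$ and $E^-$ be the parts of $E$ above and below $M$ in the cylinder over its base. These sets are concave in the cylinder. Put
\[
 \delta^\pm=\min\{r/20,\dist(\cdot,E^\pm)\},\qquad
 \tau(M)=\min\bigl\{r/20,\ \min_{M^{3/4}}\delta\bigr\}.
\]
Translating a part of $M$ shows that
\begin{equation}\label{eq:box}
 \dist(y,M^{1/2})\le\tau(M)/2\ \Longrightarrow\ r(y)\ge r/4.
\end{equation}

We recall two facts from potential theory (see \cite{Ra}). If $v\ge0$ is continuous and superharmonic on $\D$, $t<1$, and $\gamma\subset\overline\D_t$ is a continuum, then
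\begin{equation}\label{eq:H1}
 \int_{\D_t}v\le C_t\min_{\overline\D_t}v,\qquad
 \min_\gamma v\le C_t\log\frac4{\diam\gamma}\ \min_{\overline\D_t}v .
\end{equation}
Both follow from the Riesz decomposition. For the second, integrate against the equilibrium measure of $\gamma$, whose capacity is at least $\diam\gamma/4$. If $v>0$ is $1$-Lipschitz and $\sqrt v$ is superharmonic, then taking $\gamma$ near a maximum point gives
\begin{equation}\label{eq:H2}
 \max_{\overline\D_t}v\le C_t\log^2\Bigl(2+1/\max_{\overline\D_t}v\Bigr)\,\min_{\overline\D_t}v .
\end{equation}
The same estimates hold on cells. In particular, a cell of radius $r$ at $x$ satisfies
\begin{equation}\label{eq:tau}
 \log(r/\tau(M))\le C+C\log^+(r/\delta(x)).
\end{equation}
On a cell, the square of the logarithm can be removed. This is essential for completeness.

\begin{lemma}\label{lem:log}
Let $M$ be a cell of radius $r$ and $\gamma\subset M^{3/4}$ a continuum or a point. For either sign, put $a=\min_\gamma\delta^\pm$ and $s=\max\{a,\diam\gamma\}$. Then
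\[
 a\le C\log(4r/s)\min_{M^{3/4}}\delta^\pm.
\]
\end{lemma}

\begin{proof}
Let $r=1$, and use a conformal coordinate $z$ centred at a point of $\gamma$. We have $\delta^\pm\ge ca$ on a disc $|z|\le s'=cs<1/100$. This follows from the Lipschitz property if $s=a$, and otherwise from \eqref{eq:H1} at scale $s$. On the annulus $s'\le|z|\le1/20$ put
\[
 W=\log\frac1{20|z|},\qquad w=\mu\frac{W^2}{1+W},\qquad
 0<\mu\le\mu_0=\frac{c'a}{\log(4/s)}.
\]
In this coordinate,
\[
 w\Delta w=\frac{2\mu^2W^2}{(1+W)^4|z|^2},\qquad
 |\nabla w|^4\le\frac{16\mu^4W^4}{(1+W)^4|z|^4}.
\]
If $c'$ is small then so is $\mu W/|z|$. Hence $w$ violates \eqref{eq:visc} at every interior point, and $w<\delta^\pm$ on both boundary circles. Increasing $\mu$ from $0$ to $\mu_0$, we see that $w<\delta^\pm$ throughout. So $\delta^\pm\ge\mu_0/2$ on the circle $W=1$, and \eqref{eq:H1} completes the proof.
\end{proof}

\begin{lemma}\label{lem:height}
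Let $M$ be a cell of radius $r$ and $\tau=\tau(M)$. Let $f\in\CH(\D,\Omega)$ satisfy $|f'|\le c_1r$ and $\dist(f(0),M^{1/2})\le c_1r$. Put $k=d_M\circ f$ and $K=\sup_{\D_{1/4}}(|k|+|\nabla k|)$.
\begin{enumerate}[\rm (a)]
\item $K\le C\bigl(|k(0)|+\delta(f(0))\bigr)$.
\item There is an absolute constant $\vartheta\in(0,1/4)$ such that $|k(0)|\le\tau$ implies
\[
 K\le C\tau\log\frac{4r}{\max\{\tau,\diam f(\D_\vartheta)\}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=1$. If $N_f$ is the unit normal of $f$, then
\begin{equation}\label{eq:lap}
 \Delta k=|f'|^2\bigl(\Delta d_M-\Hess_{d_M}(N_f,N_f)\bigr).
\end{equation}
Here $|\Delta d_M|\le C|d_M|$ by minimality. The vector $\nabla d_M$ lies in the kernel of the Hessian, and the component of $N_f$ orthogonal to it has length $|\nabla k|/|f'|$. So $|\Delta k|\le C(|k|+|\nabla k|)$, and $k$ solves a linear elliptic equation with bounded coefficients.

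A segment from a point above $M$ to $E^-$ crosses $M$, so $k^+\le\delta^-\circ f$. The local maximum principle with exponent $1/2$ \cite[Theorem 9.20]{GT} and \eqref{eq:H1} give
\[
 \sup_{\D_{1/2}}k^+\le C\Bigl(\int_{\D_{3/4}}\sqrt{\delta^-\circ f}\Bigr)^2
 \le C\min_{\overline\D_{3/4}}\delta^-\circ f .
\]
Apply Harnack's inequality to $\sup_{\D_{1/2}}k^+-k$, and then the interior gradient estimate. By symmetry we get, for either sign,
\[
 K\le C\Bigl(|k(0)|+\min_{\overline\D_{3/4}}\delta^\pm\circ f\Bigr).
\]
This contains (a).

For (b), choose the sign with $\min_{M^{3/4}}\delta^\pm=\tau$. Let $\gamma$ be the projection of $f(\overline\D_\vartheta)$ to $M$, and let $a=\min_\gamma\delta^\pm\ge\tau$. Since $|k|\le\tau+\vartheta K$ on $\D_\vartheta$, we have $K\le C(\tau+\vartheta K+a)$. For small $\vartheta$ this gives $K\le Ca$. Consequently $\max\{\tau,\diam f(\D_\vartheta)\}\le C\max\{a,\diam\gamma\}$, and Lemma \ref{lem:log} yields (b).
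\end{proof}

The next lemma produces cells from an arbitrary disc. Part (a) uses the barrier method of Meeks and Yau \cite{MY}, as in the strong half-space theorem \cite{HM}.

\begin{lemma}\label{lem:exist}
Let $f\in\CH(\D,\Omega)$ satisfy $|f'|\le1$ and $\sup_{\D_{1/2}}|f'|\ge\eta$, where $0<\eta\le1/2$. Then the following hold on $\D_{1/2}$.
\begin{enumerate}[\rm (a)]
\item $r\circ f\ge\eta^C$.
\item $|f'|\le q\cdot r\circ f$ for a function $q\ge1$ with $\int_{\D_{1/2}}q\le C\log(1/\eta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\zeta_0\in\D_{1/2}$ and $x=f(\zeta_0)$. The negative subharmonic function $\log(|f-x|/2)$ is at least $-C\log(1/\eta)$ somewhere in $\D_{3/4}$. So its Riesz mass in $\D_{7/8}$ is at most $C\log(1/\eta)$. By Cartan's minimum modulus estimate, $|f-x|>s=\eta^C$ on some circle $|\zeta-\zeta_0|=t\in[1/8,1/4]$. Let $U$ be the component of $f^{-1}(\B(x,s))$ containing $\zeta_0$. Then $S=f(U)$ is concave in $\B(x,s)$ and has positive distance from $E$.

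By Proposition \ref{prop:mc}, $O=\B(x,s)\setminus(S\cup E)$ is minimally convex. Mollifying a strongly MPSH exhaustion gives a compact region $P\subset O$ with smooth, strictly mean-convex boundary, containing any given compact subset of $O$. Take $P$ large. Choose a smooth compact subsurface $A\subset bP$ whose part in $B'=\B(x,0.9s)$ consists exactly of the points of $bP\cap B'$ near $S$; the other points of $bP\cap B'$ are near $E$.

Minimize area among integral currents in $P$ homologous to $A$. By mean-convexity and interior regularity (see \cite{MY} and \cite[\S37]{Si}), the support of a minimizer meets $B'$ in a properly embedded, two-sided, stable minimal surface $Z$, possibly empty, disjoint from $S\cup E$. A path in $B'$ from $x$ to $E$ contains an arc in $P$ from $A$ to $bP\setminus A$. By counting intersection numbers, this arc meets $Z$.

By Schoen's estimate \cite{Sc}, the second fundamental form of $Z$ is bounded by $C/s$ in $\B(x,s/2)$. If $\dist(x,Z)\ge cs$, a flat disc is the required cell. Otherwise, the sheets of $Z$ meeting a cylinder of size $c's$ about $x$ are disjoint graphs of small slope over a common disc. If $x$ lies above or below all of them, translate the nearest one to pass through $x$. If $x$ lies between consecutive graphs $h_0<h_1$, solve the minimal surface equation with boundary values $(1-t)h_0+th_1$, choosing $t\in(0,1)$ so that the solution passes through $x$. In both cases we get a minimal graph through $x$ which misses $Z$, and hence $E$. It contains a cell of radius $cs$ at $x$.

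(b) After a rotation, all three components $\phi_j$ of the holomorphic map $\partial f/\partial\zeta$ have modulus at least $c\eta$ at some point of $\D_{1/2}$. So they have at most $C\log(1/\eta)$ zeros $a_i$ in $\D_{3/4}$, and on $\D_{2/3}$ we have
\[
 |\phi_j'/\phi_j|\le q_0:=C\log(1/\eta)+\sum_i|\zeta-a_i|^{-1}.
\]
On $\D(\zeta,c/q_0(\zeta))$ the derivative of $f$ changes by a small relative amount. The image of this disc therefore contains a cell of radius $c|f'(\zeta)|/q_0(\zeta)$ at $f(\zeta)$. Take $q=Cq_0$.
\end{proof}

\section{A mean value inequality for the radius of cells}\label{sec:mean}

\begin{proposition}\label{prop:mean}
There are absolute constants $N\ge1$ and $\eta_0>0$ with the following property. Let $0<\eta\le\eta_0$, and let $f\in\CH(\D,\Omega)$ satisfy
\[
 |f'|\le1,\qquad \eta\le r\circ f\le1,\qquad \delta(f(0))\le\eta^N .
\]
Then for $0<t\le c$ we have
\[
 \log r(f(0))\ge\mean_{|\zeta|=t}\log r(f(\zeta))-C.
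\]
\end{proposition}

\begin{proof}
Decreasing $\eta$, we may assume that $\delta_0:=\delta(f(0))=\eta^N$. We write $O^*(a)$ for a quantity bounded by $C\eta^{-C}a$, where $C$ {\em does not depend on $N$}. We take $N$ large and then $\eta_0$ small. Thus $O^*(\delta_0^a)$ is negligible compared with $\eta\delta_0^b$ for each of the finitely many pairs $a>b$ which occur. Put
\[
 m=\eta\delta_0,\qquad \epsilon=\delta_0^{3/4},\qquad \beta=\delta_0^{21/20},\qquad
 \sigma=\delta_0^{1/3},\qquad s=c_2\eta,
\]
where $c_2$ is an absolute constant much smaller than $c_1$. The number $m$ will be a margin of safety and $\beta$ a bound for errors. Note that $O^*(\epsilon^2+\epsilon\sigma)\ll\beta\ll m$.

\smallskip
\noindent{\em Step 1: matching the cells along $f$.}
For $\zeta\in\D_{1/2}$ choose a cell $M_\zeta$ of radius $r_\zeta=r(f(\zeta))$ at $f(\zeta)$. Applying \eqref{eq:H2} along $f$ and then along the cell gives
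\begin{equation}\label{eq:thin}
 m\le\delta\le\delta_0/\eta\quad\text{on }M_\zeta^{3/4}.
\end{equation}
Consider two of these cells, $M$ and $M'$, with signed distance functions $d,d'$. Let $s'\ge s$ be at most $c_2$ times each radius, and let $y$ be within $O^*(\delta_0)$ of both $M^{1/2}$ and $(M')^{1/2}$. Then:
\begin{enumerate}[\rm (A)]
\item After changing the sign of $d'$ if necessary, $d-d'=O^*(\delta_0)$ in $\Cscr^6(\B(y,40s'))$.
\item If, with this sign, $dd'>0$ on $E\cap\B(y,\delta_0^{1/2})$, then $dd'>0$ on $E\cap\B(y,20s')$.
\end{enumerate}
For (A), apply Lemma \ref{lem:height}(a) to a parameterization of $M'$ near $y$, and use interior estimates for the difference of two minimal graphs. For (B), the set $E'=E\cap\{dd'<0\}$ is concave in $\B(y,40s')$. By \eqref{eq:H2}, its distance from $M\cap\B(y,21s')$ is at least $\eta\delta_0^{1/2}$. By (A), it lies within $O^*(\delta_0)$ of $M$. So it misses $\B(y,20s')$.

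Suppose that $|\zeta-\zeta'|\le\delta_0^2$ and $y=f(\zeta)$. For the cells $M_\zeta,M_{\zeta'}$, (A) gives $d-d'=O^*(\delta_0^{3/2})$ on $\B(y,\delta_0^{1/2})$. Since $|d|\ge m$ on $E$ there, (B) applies. As $\D_{1/2}$ is simply connected, we can orient all the cells coherently. Then
\[
 v^\pm(\zeta)=\min\{s,\dist(f(\zeta),E^\pm(M_\zeta))\}
\]
is locally the truncated distance to a fixed concave set, so $\sqrt{v^\pm}$ is superharmonic. Choose the orientation with $v^-(0)=\delta_0$. By \eqref{eq:H2}, for $\zeta\in\D_{1/3}$ we have
\begin{equation}\label{eq:sides}
 \eta v^\pm(0)\le\min\{s,\dist(\cdot,E^\pm(M_\zeta))\}\le v^\pm(0)/\eta
 \quad\text{on }M_\zeta^{3/4}.
\end{equation}

From now on $\zeta\in\D_{1/3}$. Let $y$ be within $s$ of $M^{1/2}$ and $(M')^{1/2}$. Call these oriented cells {\em matched at $y$} if $|d-d'|\le s$ on $\B(y,5s)$ and $dd'>0$ on $E\cap\B(y,5s)$. In that case their normals are close. Also, \eqref{eq:sides} shows that $d'\le\delta_0/\eta$ on $M$ and $d\le\delta_0/\eta$ on $M'$ in $\B(y,4s)$. So the cells are $O^*(\delta_0)$-close near $y$, and (A), (B) give
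\begin{equation}\label{eq:match}
 d-d'=O^*(\delta_0)\ \text{in }\Cscr^6,\qquad dd'>0\ \text{on }E,
\end{equation}
throughout $\B(y,15s)$. Because of this self-improvement, matching at $y$ is an equivalence relation, errors do not accumulate along chains, and matching persists when $y$ is moved by at most $2s$.

\smallskip
\noindent{\em Step 2: gluing the cells.}
Partition $\D_{1/3}$ into $O^*(1)$ sets of diameter at most $\eta^2$. In each choose a point $\zeta_i$ such that $r_{\zeta_i}\ge r_\zeta/2$ for all $\zeta$ in that set. By transitivity along a segment, $M_\zeta$ and $M_{\zeta_i}$ are matched at $f(\zeta)$. By (A) and (B), they satisfy \eqref{eq:match} on $\B(f(\zeta),10c_2r_\zeta)$.

Choose an $s/10$-net in each $M_{\zeta_i}^{1/2}$. This gives $O^*(1)$ points $q_j$, each with its cell and signed distance function $d_j$. In the disjoint union of the balls $B_j=\B(q_j,s)$, glue two balls along their whole intersection whenever their cells are matched there. By Step 1 we obtain a Hausdorff manifold $X$ with a local isometry to $\R^3$. The preimage of $E$ in $X$ is the disjoint union of closed concave sets $E^\pm$, given by $\pm d_j>0$ in $B_j$.

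Let $X(a)\subset X$ be the union of the balls $\B(q_j,as)$. Take standard cut-off functions $\chi_j$ supported in $B_j$ and equal to $1$ on $\B(q_j,s/2)$. Define
\[
 \Sigma=\Bigl\{\sum\chi_jd_j=0\Bigr\}\cap X(1/2),\qquad \Sigma(a)=\Sigma\cap X(a).
\]
In $\B(q_j,s/2)$ the oriented surface $\Sigma$ is $O^*(\delta_0)$-close in $\Cscr^6$ to the $j$-th cell. So its second fundamental form satisfies $|A|\le C/\eta$, and its mean curvature is $H=O^*(\delta_0)$ in $\Cscr^4$. Let $\nu$ be its unit normal. Over $\Sigma(0.45)$ we use normal coordinates $(z,Y)$, with $z\in\Sigma$ and $|Y|<s/50$. A small normal graph $Y=u(z)$ has mean curvature
\begin{equation}\label{eq:MC}
 \mathcal H(u)=H+Lu+O^*(\|u\|_{\Cscr^2}^2),\qquad L=\Delta_\Sigma+|A|^2 .
\end{equation}

The map $f|_{\D_{1/3}}$ lifts to $X$. So do the surfaces $M_\zeta\cap\B(f(\zeta),c_2r_\zeta)$ and the parts of the chosen cells in the balls $B_j$. We call these lifted surfaces {\em sheets}. A sheet is locally a normal graph $Y=w$ with $w=O^*(\delta_0)$ in $\Cscr^3$. It lies at distance at least $m$ above $E^-$ and below $E^+$.

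\smallskip
\noindent{\em Step 3: smoothing the boundary.}
We claim that there is a function $u^-$ on $\Sigma(0.3)$, with $u^-=O^*(\delta_0)$ in $\Cscr^2$, such that:
\begin{enumerate}[\rm (i)]
\item $Y<u^--m/8$ on $E^-$, and $Y>u^-+m/8$ on every sheet;
\item $\mu:=H+Lu^-+2\beta$ is nonnegative and has Lipschitz norm $O^*(\epsilon)$.
\end{enumerate}
Let $K=O^*(\delta_0)$, $K\ge\delta_0$, bound $|H|$, the $\Cscr^2$ norms of the sheets, and the distance from points of $\Sigma(0.4)$ to $E^-$. Put
\[
 \phi(z)=\sup\{Y'-K\eta^{-3}\dist_\Sigma(z,z'):\ (z',Y')\in E^-\}.
\]
Then $|\phi|\le2K$, the supremum is attained with $\dist_\Sigma(z,z')\le3\eta^3$, and $\phi$ is $K\eta^{-3}$-Lipschitz. Every sheet satisfies $w\ge\phi+m$. On a smoothly bounded open set between $\Sigma(0.35)$ and $\Sigma(0.4)$, solve the linear equation
\begin{equation}\label{eq:pen}
 H+Lu+\beta=\eta^{-4}(u-\phi)
\end{equation}
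with zero boundary values. Since $|A|^2\ll\eta^{-4}$, the maximum principle gives $|u|\le3K$. Interior estimates give $|\nabla u|\le CK\eta^{-2}$ and $\|u\|_{\Cscr^2}=O^*(K)$ on $\Sigma(0.34)$.

Fix $z_1\in\Sigma(0.3)$. On the geodesic disc of radius $s/40$ about $z_1$ put
\[
 b=10K\exp\bigl(\eta^{-5/2}(\dist_\Sigma(\cdot,z_1)^2-(s/40)^2)\bigr).
\]
Then $b(z_1)\le\delta_0^2$, $|\nabla b|\le C\eta^{-3/2}b$ and $|\nabla^2b|\le C\eta^{-3}b$. Also $b>6K$ within $3\eta^3$ of the boundary circle.

Suppose that $\phi-u-b$ has a positive maximum $a$, attained at $z$. Then $z$ is farther than $3\eta^3$ from the circle. Since $|\nabla(u+b)|<K\eta^{-3}$, the supremum defining $\phi(z)$ is attained with $z'=z$. So $E^-$ touches the graph of $u+b+a$ from below, and concavity gives $\mathcal H(u+b+a)\ge0$ at $z$. However, by \eqref{eq:MC} and \eqref{eq:pen} this mean curvature equals
\[
 (L-\eta^{-4})(b+a)-\beta+O^*(K^2)<0 .
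\]
This contradiction shows that $u(z_1)\ge\phi(z_1)-\delta_0^2$.

For a sheet $w$ we have $L(u-w)\ge\eta^{-4}(u-w+m)-2\beta$. At a positive maximum of $u-w+m/2-b$ this would give $\Delta(u-w)\ge\eta^{-4}b/2>\Delta b$, which is impossible. So $u(z_1)\le w(z_1)-m/2+\delta_0^2$. Thus $u^-=u+m/4$ satisfies (i). It satisfies (ii) because $\mu=\eta^{-4}(u-\phi)+\beta+|A|^2m/4$.

If $v^+(0)\le\epsilon$, the same argument applies with the orientation reversed and $K=O^*(\epsilon)$. It yields a function $u^+=O^*(\epsilon)$ whose graph separates the sheets from $E^+$. All estimates for $u^-$ in Steps 4 and 5 then have counterparts for $u^+$.

\smallskip
\noindent{\em Step 4: the height along a disc.}
Let $F$ be the lift of $f$, or a conformal parameterization of a sheet with $1/2\le|F'|\le1$. Write $F=(\omega,Y_F)$ in normal coordinates. We work on a slightly smaller parameter disc. Since $Y_F=O^*(\delta_0)$ and its second derivatives are $O^*(1)$, interpolation gives $|\nabla Y_F|^2=O^*(\delta_0)$. As in \eqref{eq:lap},
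\[
 \Delta Y_F=-|F'|^2(H+|A|^2Y_F)+O^*(Y_F^2+|\nabla Y_F|^2).
\]
So $\Delta Y_F=O^*(\delta_0)$, which improves the gradient bound to $\nabla Y_F=O^*(\delta_0)$. Hence $\omega$ is conformal and harmonic up to $O^*(\delta_0)$: for a function $U$ on $\Sigma$,
\begin{equation}\label{eq:chain}
 \Delta(U\circ\omega)=|F'|^2(\Delta_\Sigma U)\circ\omega
 +O^*(\delta_0)\,(|\nabla U|+|\nabla^2U|)\circ\omega .
\end{equation}
Let $p=Y-u^-$. Then $p\circ F>m/8$ by (i), and the last two formulas give
\begin{equation}\label{eq:p}
 -\Delta(p\circ F)\ge|F'|^2\bigl(\mu+|A|^2\,p\circ F\bigr)-3\beta,
\end{equation}
where $\mu$ and $A$ are evaluated at $\omega$.

From now on $\omega$ is the projection of $f$, and $z_0=\omega(0)$. Put $Q=|A|^2|f'|^2$. By \eqref{eq:p}, the operator $\Delta+Q-1$ has a positive supersolution on $\D_{1/4}$. So $\int Q\chi^2\le\int(|\nabla\chi|^2+\chi^2)$ for all test functions $\chi$. A logarithmic cut-off gives $\int_{\D_t}Q\le C/\log(1/t)$ for small $t$.

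By \eqref{eq:chain}, the map $\mathbf n=\nu\circ\omega$ satisfies
\[
 |\nabla\mathbf n|^2=Q+O^*(\delta_0),\qquad
 \Delta\mathbf n+|\nabla\mathbf n|^2\mathbf n=O^*(\delta_0).
\]
A map $\D\to S^2$ of small energy has oscillation on $\D_{1/2}$ at most $C$ times the sum of the $L^2$ norms of its gradient and its tension field \cite{SU,DT}. Hence, for an absolute constant $t_0>0$, the map $\mathbf n$ stays within $\kappa$ of $e=\nu(z_0)$ on $\D_{2t_0}$.

Let $\Sigma_0$ be the union of the sets $\Sigma\cap\B(q_j,s/4)$ belonging to the cells with $\zeta_i\in\D_{2t_0}$. We have shown that $|\nu-e|\le C\kappa$ on $\Sigma_0$.

\smallskip
\noindent{\em Step 5: a lower bound for the height of $f(0)$.}
On a minimal surface, $\Delta\log(1+\nu\cdot e)$ equals the Gaussian curvature. Put $\lambda=(1+\nu\cdot e)/2$. It follows that the metric $\lambda^2ds^2$ on $\Sigma_0$ has curvature $O^*(\delta_0)$. Let $\tilde d$ be its distance function, and put $\varrho=\min\{1,\tilde d(\cdot,b\Sigma_0)\}$. We write $dS$ for the area element of $ds^2$.

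There is an absolute constant $c_3>0$ such that for $|\zeta|\le t_0$ we have $\varrho(\omega(\zeta))\ge c_3r_\zeta$ and
\begin{equation}\label{eq:cellgreen}
 2\pi p(f(\zeta))\ge\int_{\Sigma_0}\log^+\frac{c_3r_\zeta}{\tilde d(\omega(\zeta),a)}\,\mu(a)\,dS(a)-C\beta .
\end{equation}
The first bound holds because $\Sigma_0$ contains the projection of $M_{\zeta_i}^{1/2}$. For the second, apply Green's formula and \eqref{eq:p} to a parameterization $F:\D_{cr_\zeta}\to M_\zeta$ centred at $f(\zeta)$. Its projection to $\Sigma$ has Jacobian $|F'|^2+O^*(\delta_0)$. Each $a$ in the support of the integrand has a preimage of modulus at most $C\tilde d(\omega(\zeta),a)$.

For $a\in\Sigma_0$ put $R_a=\min\{\varrho,(\tilde d(\cdot,a)^2+\sigma^2)^{1/2}\}$. Define
\[
 k(z,a)=\frac{\lambda(z)^2\sigma^2}{\pi(\tilde d(z,a)^2+\sigma^2)^2}
 \quad\text{if }\tilde d(z,a)<\varrho(z),
\]
and $k(z,a)=0$ otherwise. The geodesics which realize $R_a(z)$ lie in $\Sigma_0$, apart from a possible endpoint, and have length at most $1$. By Hessian comparison, at each point $z=\omega(\zeta)$ the function $\log R_a$ has a smooth upper support function with derivatives $O^*(\sigma^{-2})$ up to order two and with $\Sigma$-Laplacian at most $2\pi k(z,a)+O^*(\delta_0\sigma^{-2})$. Since $\delta_0\sigma^{-2}=\delta_0^{1/3}$, \eqref{eq:chain} gives
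\begin{equation}\label{eq:Ra}
 \Delta\log(R_a\circ\omega)\le2\pi k(\omega,a)|f'|^2+1,\qquad
 \Delta\log(\varrho\circ\omega)\le1
\end{equation}
on $\D_{t_0}$, in the sense of distributions. Volume comparison and (ii) give
\begin{equation}\label{eq:moll}
 \int_{\Sigma_0}k(z,a)\mu(a)\,dS(a)\le\mu(z)+O^*(\epsilon\sigma)\le\mu(z)+\beta .
\end{equation}

Fix $0<t<t_0$, and define $r_*$ by
\[
 \log r_*=\mean_{|\zeta|=t}\log(c_3r_\zeta)-1 .
\]
Jensen's formula and the second inequality in \eqref{eq:Ra} give $\varrho(z_0)\ge r_*$. Next, note that
\[
 \log R_a(\omega(\zeta))+\log^+\frac{c_3r_\zeta}{\tilde d(\omega(\zeta),a)}\ge\log(c_3r_\zeta).
\]
So Jensen's formula and the first inequality in \eqref{eq:Ra} give, for every $a\in\Sigma_0$,
\begin{multline*}
 \int_{\D_t}\log\frac t{|\zeta|}\,k(\omega,a)|f'|^2
 +\mean_{|\zeta|=t}\log^+\frac{c_3r_\zeta}{\tilde d(\omega(\zeta),a)}\\
 \ge\log^+\frac{r_*}{(\tilde d(z_0,a)^2+\sigma^2)^{1/2}}.
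\end{multline*}
Integrate this against $\mu\,dS\ge0$. By \eqref{eq:moll}, \eqref{eq:cellgreen} and Green's formula for \eqref{eq:p}, the left side becomes at most $2\pi p(f(0))+C\beta$. Omitting $\sigma$ on the right costs $O^*(\epsilon\sigma)$. Therefore
\begin{equation}\label{eq:key}
 2\pi p(f(0))\ge\int_{\Sigma_0}\log^+\frac{r_*}{\tilde d(z_0,a)}\,\mu(a)\,dS(a)-C\beta .
\end{equation}

\smallskip
\noindent{\em Step 6: a cell through $f(0)$.}
Since $\varrho(z_0)\ge r_*$ and $\nu$ is close to $e$, the surface $\Sigma_0$ contains a graph of small slope, centred at $z_0$, over a disc of radius $r_*/2$ in $e^\perp$. As $H=O^*(\delta_0)$, this graph satisfies scale invariant interior estimates. Let $B$ be its part over the concentric disc of radius $c_4r_*$. If $c_4$ is small, then $L$ satisfies the maximum principle on $B$, and its Green function obeys
\[
 0\le2\pi G(z_0,a)\le\log\frac{Cc_4r_*}{\tilde d(z_0,a)}\le\log\frac{r_*}{\tilde d(z_0,a)}.
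\]
Solve $H+Lw^-=0$ in $B$ with $w^-=u^-$ on $bB$. Then $L(w^--u^-)=2\beta-\mu$. Writing $Y_0=Y(f(0))$, we get from (ii) and \eqref{eq:key} that
\[
 w^-\ge u^--C\beta\ \text{ on }B,\qquad w^-(z_0)\le Y_0+C\beta .
\]

If $v^+(0)\le\epsilon$, we likewise obtain a solution $w^+\ge w^-$ with $w^+\le u^++C\beta$ and $w^+(z_0)\ge Y_0-C\beta$. Let $w$ be a convex combination of $w^\pm$ with $|w(z_0)-Y_0|\le C\beta$. If $v^+(0)>\epsilon$, we achieve the same with $w=w^-+a\,\nu\cdot e$ and $0\le a=O^*(\delta_0)$. In this case $L(\nu\cdot e)=O^*(\delta_0)$ and $w=O^*(\delta_0)$, while $E^+$ has distance at least $\eta\epsilon$ from the sheets by \eqref{eq:sides}.

In both cases, over the middle half of $B$, the graph of $w$ has distance at least $m/20$ from $E^\pm$. It is $O^*(\epsilon)$-close to $\Sigma$ in $\Cscr^2$ and has mean curvature $O^*(\epsilon^2)$. Write a part of it as the graph of a function $h(\xi)$ over the disc $|\xi|\le r_1=c_4r_*/4$ in $e^\perp$. Since $|\nabla h|$ and $r_1|\nabla^2h|$ are small, the functions $h\pm\beta(r_1^2-|\xi|^2)$ are a supersolution and a subsolution of the minimal surface equation. So the minimal graph with the boundary values of $h$ is within $\beta$ of $h$.

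A translate of this graph by a vector of length at most $C\beta$ passes through $f(0)$. It misses $E$ because $\beta\ll m$. By interior estimates it contains a cell of radius $cr_*$ at $f(0)$, over its tangent plane. Hence $r(f(0))\ge cr_*$.
\end{proof}

\section{A Schottky--Landau theorem for conformal harmonic discs}\label{sec:schottky}

With a large absolute constant $\ell_0$, to be chosen below, put
\[
 \ell(x)=\ell_0+\log\frac{r(x)}{\delta(x)},\qquad x\in\Omega .
\]

\begin{theorem}\label{th:schottky}
There is an absolute constant $c_0\in(0,1/2)$ such that the following hold for every $f\in\CH(\D,\Omega)$, where $r=r(f(0))$ and $\ell=\ell(f(0))$.
\begin{enumerate}[\rm (a)]
\item $|\log r(f(\zeta))-\log r|\le\ell$ for $|\zeta|\le c_0$.
\item $\log r\ge\mean_{\D_{c_0}}\log(r\circ f)-C$.
\item $|f'(\zeta)|\le C\ell\,r\,\E^{C\ell|\zeta|}$ for $|\zeta|\le c_0$.
\end{enumerate}
\end{theorem}

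We first prove a rough continuity statement under a bound on the derivative.

\begin{lemma}\label{lem:rough}
There is an absolute constant $C_0\ge1$ with the following property. Let $0<\alpha\le1/4$, and let $\ell_0$ be large in terms of $\alpha$. If $|f'|\le r\E^{\alpha\ell}$ on $\D$, with $r,\ell$ as above, then on $\D_\alpha$ we have
\[
 r\circ f\ge r\E^{-C_0\alpha\ell},\qquad
 \Bigl|\log\frac{\delta\circ f}{\delta(f(0))}\Bigr|\le C\log\ell\le\alpha\ell .
\]
\end{lemma}

\begin{proof}
The second estimate follows from \eqref{eq:H2}. Let $C_1$ be a large constant. If $\sup_{\D_{1/2}}|f'|\ge r\E^{-C_1\alpha\ell}$, the first follows from Lemma \ref{lem:exist}(a). Assume the contrary.

Suppose that $\zeta\in\D_\alpha$ and that there is a cell $M$ at $f(\zeta)$ whose radius $r'\le r$ satisfies $c_1r'\ge r\E^{-C_1\alpha\ell}$. By Lemma \ref{lem:height}(b) and \eqref{eq:tau}, we have $|\nabla(d_M\circ f)|\le C\ell\,\tau(M)$ on $\D(\zeta,1/16)$. So $r\circ f\ge r'/4$ on $\D(\zeta,c/\ell)$ by \eqref{eq:box}, where $c$ does not depend on $C_1$.

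Starting from $0$, we reach any point of $\D_\alpha$ in at most $C\alpha\ell$ such steps. The radii stay above $r\E^{-C\alpha\ell}$, so every step is permitted if $C_1$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schottky}]
Fix $\alpha=1/(8C_0N)$ and then a large $\ell_0$. Let $\theta_f(\zeta)$ be the largest $\theta\le1-|\zeta|$ with
\[
 \theta\sup_{\D(\zeta,\theta)}|f'|\le r(f(\zeta))\,\E^{\alpha\ell(f(\zeta))}.
\]
This function is locally bounded away from zero.

Suppose that $\theta_f\ge\theta$ on $\D(\zeta,\theta)$, and let $r,\ell$ denote the values at $f(\zeta)$. Apply Lemma \ref{lem:rough} at $\zeta$ and at a point $\zeta'\in\D(\zeta,\alpha\theta)$. Since $(C_0+1)\alpha\le1/2$, we obtain
\begin{equation}\label{eq:osc}
 \ell(f(\zeta'))\le2\ell,\qquad |\log r(f(\zeta'))-\log r|\le2C_0\alpha\ell .
\end{equation}
Moreover,
\begin{equation}\label{eq:super}
 \log r\ge\mean_{\D(\zeta,c\alpha\theta)}\log(r\circ f)-C .
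\end{equation}
For $\ell\le2\ell_0$ this follows from \eqref{eq:osc}. For $\ell>2\ell_0$, take $r\E^{2C_0\alpha\ell}$ as the unit of length and apply Proposition \ref{prop:mean} on $\D(\zeta,\alpha\theta)$ with $\eta=\E^{-4C_0\alpha\ell}$. Its last hypothesis holds because $\E^{\ell_0-\ell}\le\E^{-\ell/2}=\eta^N$.

We claim that $\theta_f(0)$ is bounded below by an absolute constant. We use Zalcman's rescaling method \cite{Za}. Suppose that $f_k\in\CH(\D,\Omega_k)$ and $\theta_{f_k}(0)\to0$. Put $T_k=\theta_{f_k}(0)^{-1/2}/10$. Starting at $0$, move from $\zeta$ to a point of $\D(\zeta,T_k\theta_{f_k}(\zeta))$ where $\theta_{f_k}$ is less than half as large, for as long as possible. The process stays in $\D_{1/2}$ and terminates.

Rescale the variable at the final point. We get maps, still called $f_k$, for which the inequality defining $\theta_{f_k}$ holds with $\theta=1/2$ at every point of $\D_{T_k}$, and
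\begin{equation}\label{eq:norm}
 \max_{\overline\D}|f_k'|=r_k\E^{\alpha\ell_k}.
\end{equation}
Here $r_k,\ell_k$ are the values at $f_k(0)$. Normalize the target so that $f_k(0)=0$ and the boundary distance $\delta_k$ of $\Omega_k$ satisfies $\delta_k(0)=1$. We pass to subsequences freely.

Suppose first that $\ell_k$ is bounded. By \eqref{eq:osc} and \eqref{eq:norm}, the maps $f_k$ converge to a nonconstant conformal harmonic map $\C\to\R^3$. The functions $\delta_k$ converge to the distance function $\delta_\infty$ of a nonempty closed set. By Lemma \ref{lem:rough}, the limit map has its image in a component $\Omega_\infty$ of $\{\delta_\infty>0\}$. This domain satisfies Proposition \ref{prop:mc}(c). By Theorem \ref{th:split}(a), it contains a plane through $0$. Hence $r_k\to\infty$, a contradiction.

Suppose now that $\ell_k\to\infty$, and put $P_k=\ell_k^{-1}\log(r\circ f_k)$. These functions are locally uniformly bounded by \eqref{eq:osc}, and $P_k(0)\to1$. Let $P$ be a local weak limit on $\C$. Since $r\ge\delta$ and $\log(\delta_k\circ f_k)=O(\log\ell_k)$ on compact sets, we have $P\ge0$. By \eqref{eq:super},
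\[
 P\ge P*\chi\ \text{ a.e.},\qquad (P*\chi)(0)\le1,
\]
where $\chi$ is the uniform probability density on a fixed small disc about $0$.

The planar random walk with step distribution $\chi$ is recurrent. So the continuous nonnegative function $P*\chi$, which dominates its own $\chi$-average, is constant. It follows that $P$ equals this constant almost everywhere, and so $P\le1$. Apply Lemma \ref{lem:exist}(b) on $\D_4$, where $\log(1/\eta)\le C\ell_k$. Subharmonicity of $\log|f_k'|$ gives, uniformly for $\zeta\in\overline\D$,
\[
 \log|f_k'(\zeta)|\le\mean_{\D(\zeta,1)}\log(r\circ f_k)+\log(C\ell_k)\le(1+o(1))\ell_k .
\]
This contradicts \eqref{eq:norm} and proves the claim.

Applying the claim to smaller discs gives $\theta_f\ge\theta_0$ on $\D_{1/2}$, for an absolute constant $\theta_0\in(0,1/2)$. Now (a) and (b) follow from \eqref{eq:osc} and \eqref{eq:super}, with $c_0=c\alpha\theta_0<\theta_0/2$.

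For (c) we may assume that $\sup_{\D_{c_0}}|f'|\ge r$. On $\D_{2c_0}$ we have $|f'|\le R:=r\E^{\alpha\ell}/\theta_0$. By (b) and Lemma \ref{lem:exist}(b), the mean of $\log|f'|$ over $\D_{c_0}$ is at most $\log(C\ell r)$. Average the nonpositive subharmonic function $\log(|f'|/R)$ over $\D(\zeta,c_0+|\zeta|)\supset\D_{c_0}$, decreasing $c$ so that $3c_0<\theta_0$. We get
\[
 \log\frac{|f'(\zeta)|}R\le\frac{c_0^2}{(c_0+|\zeta|)^2}\log\frac{C\ell r}R
 \le\log\frac{C\ell r}R+C\ell|\zeta| .\qedhere
\]
\end{proof}

\section{Characterization of complete hyperbolic domains in $\R^3$}\label{sec:complete}

\begin{theorem}\label{th:main}
For an arbitrary domain $\Omega\subset\R^3$ the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\Omega$ is complete hyperbolic.
\item $\Omega$ is taut.
\item $\Omega$ is minimally convex and contains no affine plane.
\item $\Omega$ is minimally convex and is not $\R^3$, a half-space or a slab.
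\end{enumerate}
If these hold and $x_0\in\Omega$, then, with an absolute constant $c>0$,
\begin{equation}\label{eq:loglog}
 \rho_\Omega(x_0,x)\ge c\log\log\Bigl(3+|x|+\frac1{\delta(x)}\Bigr)-C(\Omega,x_0),\qquad x\in\Omega .
\end{equation}
\end{theorem}

In particular, if $S$ is a properly immersed minimal surface in a bounded minimally convex domain $D\subset\R^3$, then all components of $D\setminus S$ are complete hyperbolic. The global version is as follows.

\begin{corollary}\label{cor:omit}
Let $S$ be a connected, nonflat, properly immersed minimal surface in $\R^3$. Then every component of $\R^3\setminus S$ is complete hyperbolic, and the conformal harmonic discs omitting $S$ form a normal family.
\end{corollary}

Indeed, the components are minimally convex by Proposition \ref{prop:mc}. None is a half-space or a slab, since $S$ contains no plane.

\begin{example}\label{ex:cat}
The exterior $\{x_1^2+x_2^2>\cosh^2x_3\}$ of the catenoid contains the punctured disc $\zeta\mapsto(1/\zeta,0)\in\C\times\R$. Along it, $\rho_\Omega(x_0,x)\le\frac12\log\log|x|+O(1)$ as $|x|\to\infty$. So the order of growth at infinity in \eqref{eq:loglog} is optimal.
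\end{example}

Assume (iii). For each $x$ choose a cell $M_x$ of radius $r(x)$ at $x$, and put $\tau(x)=\tau(M_x)\le\delta(x)$. The next lemma says that a short path cannot leave a thin neighbourhood of one cell.

\begin{lemma}\label{lem:trap}
Let $\gamma$ be a path on which $\ell\le L$ and whose $g_\Omega$-length is at most $c/L$. Then any two points $x,y$ of $\gamma$ satisfy
\[
 |y-x|\le r(x),\qquad r(y)\le4r(x),\qquad \tau(y)\ge c\tau(x).
\]
\end{lemma}

\begin{proof}
Let $x\in\gamma$ be any point with $\max_\gamma r\le4r(x)$. Write $M,r,\tau$ for the data at $x$, and put
\[
 W=\{y:\ |y-x|\le c_1r,\ |d_M(y)|\le\tau/2\}.
\]
Let $f\in\CH(\D,\Omega)$ be centred at $y\in\gamma\cap W$, and put $m(t)=\max_{|\zeta|\le t}|f'|$. Theorem \ref{th:schottky}(c) gives $m(t)\le CLr\E^{CLt}$ for $t\le c_0$. We claim that
\begin{equation}\label{eq:vertical}
 |\nabla(d_M\circ f)(0)|\le CL\tau .
\end{equation}

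Let $t\le c_0/2$ be maximal with $tm(t)\le c_1r$. Then $t\ge c/L$, and Lemma \ref{lem:height}(b) applies to $\zeta\mapsto f(t\zeta)$. If $t=c_0/2$, it gives \eqref{eq:vertical} in view of \eqref{eq:tau}. Otherwise $tm(t)=c_1r$, and so $m(2t)\le\E^{CLt}m(t)$. Since $\log m$ is convex in $\log t$, we get $m(\vartheta t/2)\ge\E^{-CLt}m(t)$. By Cauchy's estimate, $\diam f(\D_{\vartheta t})\ge r\E^{-CLt}$. Lemma \ref{lem:height}(b) now gives $t|\nabla(d_M\circ f)(0)|\le C\tau Lt$, which is \eqref{eq:vertical}.

Thus for $y\in\gamma\cap W$ and $v\in\R^3$ we have
\[
 g_\Omega(y,v)\ge\frac cL\Bigl(\frac{|v|}r+\frac{|\nabla d_M(y)\cdot v|}\tau\Bigr).
\]
If the constant in the lemma is small, then $\gamma$ cannot leave $W$. By \eqref{eq:box}, $r(y)\ge r/4$ on $\gamma$. Taking first for $x$ a maximum point of $r$ on $\gamma$, we see that every point of $\gamma$ is an admissible choice of $x$. This proves the first two estimates.

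Finally, let $F:\D\to M_y$ be a conformal parameterization of a part of $M_y$, with $F(0)=y$ and $cr\le|F'|\le c_1r$. By Lemma \ref{lem:height}(b), $|\nabla(d_M\circ F)|\le C\tau$ on $\D_{1/4}$. So $|d_M\circ F|\le3\tau/4$, and hence $\delta\circ F\ge\tau/4$, on a disc of absolute radius. Lemma \ref{lem:log} applied to $M_y$ gives $\tau(y)\ge c\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Complete hyperbolic domains are taut, and taut domains are hyperbolic \cite[Theorem 4.8]{DF}. With Proposition \ref{prop:mc} this gives (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Theorem \ref{th:split}(a) gives (iii)$\Leftrightarrow$(iv).

Assume (iii). Then $\Omega$ is hyperbolic by Theorem \ref{th:split}. With a large absolute constant $\ell_1\ge\ell_0$, put
\[
 \Phi(x)=\ell_1+2\log\bigl(3+|x|+r(x)+1/\tau(x)\bigr)\ge\ell(x).
\]
Consider a path of length at most $c/(2L)$ starting at a point where $\Phi\le L$. As long as $\ell\le2L$ on it, Lemma \ref{lem:trap} gives $\Phi\le L+C_2$ with an absolute constant $C_2$. If $\ell_1>C_2$, this keeps $\ell<2L$. Since $\ell$ is continuous, $\Phi\le L+C_2$ on the whole path.

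Put $L_j=\Phi(x_0)+jC_2$. By iteration, a path from $x_0$ of length at most $\sum_{j<J}c/(2L_j)$ stays in $\{\Phi\le L_J\}$. Hence
\[
 \rho_\Omega(x_0,x)\ge c\log\frac{\Phi(x)}{\Phi(x_0)}-C,
\]
which implies \eqref{eq:loglog}. So $\rho_\Omega$-bounded sets are relatively compact in $\Omega$, and (i) holds.
\end{proof}

\section{Conformal minimal surfaces near punctures}\label{sec:picard}

The following is an analogue of the big Picard theorem. It applies in particular to maps omitting a surface $S$ as in Corollary \ref{cor:omit}. Example \ref{ex:cat} shows that poles do occur. The conclusion fails in every domain containing a plane.

\begin{theorem}
Let $\Omega\subset\R^3$ be a minimally convex domain containing no affine plane, and let $f:\D\setminus\{0\}\to\Omega$ be conformal harmonic. Then $\partial f/\partial\zeta$ has at most a pole at $0$. In particular, $f$ has finite total curvature near the puncture.
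\end{theorem}

\begin{proof}
The positive superharmonic function $\sqrt{\delta\circ f}$ is bounded away from zero near $0$. Put $F(w)=f(\E^{iw})$ and $y=\Im w$. After a dilation, $\delta\circ F\ge1$ for $y\ge1/2$. There $P=\log(r\circ F)\ge0$ and $\ell\circ F\le\ell_0+P$.

Apply Theorem \ref{th:schottky} to $F$ on $\D(w,y)$. The mean of $\log\Im$ over $\D(w,c_0y)$ equals $\log y-c$. So for a large constant $C'$, the nonnegative function $Q=P+C'\log(2y)$ dominates its mean over $\D(w,c_0y)$ whenever $y\ge1$.

Consider the random walk from $2i$ whose steps are uniformly distributed on these discs. Stop it when $y\le1$ or $y\ge T$, where $T$ is large. Its imaginary part is a martingale bounded by $2T$, so the second event has probability at least $1/(2T)$. Since $Q$ is a nonnegative supermartingale, there is a point with $T\le y\le2T$ at which $P\le2TQ(2i)$.

By periodicity and Theorem \ref{th:schottky}(a), $P=O(T)$ on the horizontal line through this point. By part (c), $|F'|\le\E^{O(T)}$ on that line. Thus the holomorphic map $\partial f/\partial\zeta$ is bounded by a fixed power of $1/|\zeta|$ on a sequence of circles shrinking to $0$. The theorem follows.
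\end{proof}

\section{Open problems}\label{sec:problems}

\noindent{\bf A. Higher dimensions.}
Sections \ref{sec:cells} and \ref{sec:mean} use the fact that a minimal surface locally separates $\R^3$. For $n\ge4$ we have obtained hyperbolicity, and tautness of bounded domains, but not completeness.

\begin{problem}
Is every minimally convex domain in $\R^n$, $n\ge4$, without affine $2$-planes complete hyperbolic?
\end{problem}

\noindent{\bf B. Growth at the boundary.}
Example \ref{ex:cat} concerns only the behaviour at infinity.

\begin{problem}
What is the optimal lower bound for $\rho_\Omega(x_0,x)$ in terms of $\delta(x)$ on bounded minimally convex domains in $\R^3$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ah} L.~V. Ahlfors, An extension of Schwarz's lemma, {\em Trans. Amer. Math. Soc.} 43 (1938).

\bibitem{AFL} A. Alarc\'on, F. Forstneri\v c and F.~J. L\'opez, {\em Minimal surfaces from a complex analytic viewpoint}, Springer, 2021.

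\bibitem{BJP} G.~P. Bessa, L.~P. Jorge and L.~F. Pessoa, Stochastic half-space theorems for minimal surfaces and $H$-surfaces of $\R^3$, preprint, 2021.

\bibitem{CM} T.~H. Colding and W.~P. Minicozzi II, Distance between minimal surfaces and flows, arXiv:2605.10589.

\bibitem{DT} W. Ding and G. Tian, Energy identity for a class of approximate harmonic maps from surfaces, {\em Comm. Anal. Geom.} 3 (1995).

\bibitem{DF} B. Drinovec Drnov\v sek and F. Forstneri\v c, Hyperbolic domains in real Euclidean spaces, arXiv:2109.06943.

\bibitem{Ed} A. Edigarian, Kobayashi completeness of pseudoconvex domains: finite type and a smooth counterexample, arXiv:2610.28833.

\bibitem{Fi} M. Fiacchi, On the Gromov hyperbolicity of the minimal metric, arXiv:2310.14742.

\bibitem{Fo} F. Forstneri\v c, Domains without parabolic minimal submanifolds and weakly hyperbolic domains, arXiv:2207.04689.

\bibitem{FK} F. Forstneri\v c and D. Kalaj, Schwarz--Pick lemma for harmonic maps which are conformal at a point, {\em Anal. PDE} 17 (2024), 981--1003.

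\bibitem{GT} D. Gilbarg and N.~S. Trudinger, {\em Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{HL} F.~R. Harvey and H.~B. Lawson, Jr., $p$-convexity, $p$-plurisubharmonicity and the Levi problem, {\em Indiana Univ. Math. J.} 62 (2013).

\bibitem{HST} T. Harz, N. Shcherbina and G. Tomassini, On defining functions and cores for unbounded domains I, {\em Math. Z.} 286 (2017).

\bibitem{HM} D. Hoffman and W.~H. Meeks III, The strong halfspace theorem for minimal surfaces, {\em Invent. Math.} 101 (1990), 373--377.

\bibitem{MY} W.~H. Meeks III and S.-T. Yau, The existence of embedded minimal surfaces and the problem of uniqueness, {\em Math. Z.} 179 (1982).

\bibitem{Os} R. Osserman, {\em A survey of minimal surfaces}, 2nd ed., Dover, 1986.

\bibitem{Po} K. Poirot, Kobayashi distance to submanifolds in a Riemannian manifold, arXiv:2611.16571.

\bibitem{Ra} T. Ransford, {\em Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

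\bibitem{Ro} J.-P. Rosay, Un exemple d'ouvert born\'e de $\C^3$ ``taut'' mais non hyperbolique complet, {\em Pacific J. Math.} 98 (1982).

\bibitem{SU} J. Sacks and K. Uhlenbeck, The existence of minimal immersions of $2$-spheres, {\em Ann. of Math.} 113 (1981).

\bibitem{Sc} R. Schoen, Estimates for stable minimal surfaces in three dimensional manifolds, in {\em Seminar on minimal submanifolds}, Princeton Univ. Press, 1983.

\bibitem{Si} L. Simon, {\em Lectures on geometric measure theory}, Australian National University, 1983.

\bibitem{Za} L. Zalcman, A heuristic principle in complex function theory, {\em Amer. Math. Monthly} 82 (1975).

\end{thebibliography}
\end{document}
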